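\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}

\title{On Gaps Between Atypical Points of Curves in $Y(1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C\subset Y(1)^n$ be a curve over $\Qb$ lying in no strict special subvariety. The Zilber--Pink conjecture predicts that $C$ has finitely many atypical points, and is open for $n\geq 4$. We do not prove finiteness. We show, for every such $C$, that the complexities up to $Q$ of its atypical points lie in $O(\log^* Q)$ intervals of the form $[T,T^3]$, where $\log^*$ is the iterated logarithm. Under a mild condition at the boundary of $C$, the atypical points of complexity at most $Q$ form only $O(\log^* Q)$ Galois orbits.
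\end{abstract}

\tableofcontents

\subsection{Conventions}

We identify $Y(1)$ with $\mathbb{A}^1$ by the $j$-invariant and write $\Phi_N$ for the $N$th modular polynomial. Heights $h(\cdot)$ of algebraic numbers are absolute and logarithmic. For a place $v$ of a number field $K$, the field $\C_v$ is the completion of an algebraic closure of $K_v$, with absolute value extending a standard one on $\Q$. The integer $\log^* Q$ is the number of times $\log$ must be applied to $Q$ to reach a number $\leq 1$. Implied constants depend only on $C$ and on choices made once for $C$.

\section{Introduction}

\subsection{General Background}

The special subvarieties of $Y(1)^n$ are the irreducible components of loci defined by equations $\Phi_N(x_i,x_k)=0$ with $i\neq k$, and equations $x_i=\sigma$ with $\sigma$ a singular modulus. Throughout, $C\subset Y(1)^n$ is an irreducible curve over $\Qb$ contained in no strict special subvariety.

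\begin{defn}
A point $s\in C$ is \emph{atypical} if it lies in a special subvariety of codimension at least two. We write $\mathcal{A}$ for the set of atypical points. The \emph{complexity} $\Delta(s)$ is the largest $N$ such that two non-singular coordinates of $s$ are related by $\Phi_N$, or $1$ if there is no such $N$.
\end{defn}

\begin{conj}[Zilber--Pink]\label{ZP}
The set $\mathcal{A}$ is finite.
\end{conj}

For $n=2$ this is due to Andr\'e \cite{An}. Habegger and Pila \cite{HP12} treated the atypical points with a singular coordinate. They also proved the conjecture for \emph{asymmetric} curves, meaning roughly that the coordinates have distinct degrees. Daw and Orr \cite{DO} proved it when the closure of $C$ contains $(\infty,\ldots,\infty)$, and Papas \cite{Pa24} extended this to boundary points whose coordinates are $\infty$ or singular moduli. Papas \cite{Pa26} has now settled the case $n=3$.

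What is left for $n\geq4$ are the points satisfying two relations on disjoint pairs of coordinates, such as
\begin{equation}\label{two}
\Phi_N(x_1,x_2)=\Phi_M(x_3,x_4)=0 .
\end{equation}
The counting argument of \cite{HP12} gives $O(Q^{\varepsilon})$ such points of complexity at most $Q$. A bound of this kind, even with $Q^\varepsilon$ replaced by $\log Q$, allows an atypical point in every dyadic range of complexities. We show that almost all ranges are empty.

\subsection{Boundary Points}

Let $X$ be the smooth projective model of $C$, so that the $x_i$ are rational functions on $X$. We fix a number field $K$ over which $C$, $X$, the $x_i$ and all their poles are defined.

\begin{defn}\label{sep}
Let $i,i',k,k'$ be distinct indices. A point $c\in X$ \emph{separates} $\{i,i'\}$ from $\{k,k'\}$ if, after possibly exchanging $i$ and $i'$,
\begin{itemize}
\item[(i)] $x_i$ has a pole at $c$, while $x_k$ and $x_{k'}$ do not; and
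\item[(ii)] if $x_{i'}(c)\neq\infty$, there is no finite place at which $x_{i'}(c)$ is non-integral and $x_k(c)$, $x_{k'}(c)$ both have supersingular reduction.
\end{itemize}
We say $C$ has \emph{separated boundary} if, given any two disjoint pairs of indices, some point separates one of them from the other.
\end{defn}

Condition (ii) concerns only the primes in the denominator of one algebraic number.

\paragraph{Elliptic Example:} Let $X$ be the elliptic curve $y^2+y=x^3-x$, let $P=(0,0)$, and let $C\subset Y(1)^4$ be parametrized by
\[ s\mapsto \big(x(s),\,x(s+2P),\,x(s+4P),\,x(s+6P)\big). \]
The coordinates have distinct poles, so $C$ lies in no strict special subvariety. They all have degree two, and their finite boundary values $1,2,6$ are not singular moduli. Thus none of the criteria above applies. At the origin the coordinates take the values $(\infty,1,2,6)$, so $C$ has separated boundary.

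\subsection{Gaps in the Complexity}

Our first result needs no hypothesis on the boundary.

\begin{thm}\label{main}
There is a constant $B=B(C)$ such that, for every $Q\geq 2$, the set
\[ \{\Delta(s): s\in\mathcal{A}\}\cap[(\log Q)^3,Q] \]
is contained in a union of $B$ intervals of the form $[T,T^3]$. In particular the complexities up to $Q$ lie in $O(\log^* Q)$ such intervals.
\end{thm}

For comparison, covering all of $[2,Q]$ takes on the order of $\log\log Q$ such intervals. When the boundary is separated we can also count inside the intervals.

\begin{thm}\label{count}
If $C$ has separated boundary, the points $s\in\mathcal{A}$ with $\Delta(s)\leq Q$ form $O(\log^* Q)$ orbits under $\operatorname{Gal}(\Qb/K)$.
\end{thm}

Points of small height are handled by the method of \cite{HP12}. For a point of large height we show that a fixed finite set of places carries most of the height, as in Runge's method on modular curves (cf.\ \cite{BP}). Some conjugate of the point is then exponentially close to a pole of $x_1$. There the relations \eqref{two} make it a zero of an integer combination of finitely many fixed analytic functions. We finish with a gap principle of the kind familiar from Diophantine approximation.

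\section{Recollections}

For $s\in C(\Qb)$ put $h(s)=1+\sum_i h(x_i(s))$. We ignore the finitely many non-smooth points of $C$ and regard the others as points of $X$. For non-constant $f\in K(X)$ we have $1+h(f(s))\asymp h(s)$ away from the poles of $f$; see \cite[Ch.~2]{BG}.

\begin{thm}\label{isog}
Suppose $y,y'\in\Qb$ satisfy $\Phi_N(y,y')=0$.
\begin{itemize}
\item[(1)] $|h(y)-h(y')|\leq 10+12\log N$.
\item[(2)] If $y$ is not a singular modulus, then $N\ll [\Q(y,y'):\Q]^3(1+h(y))^2$.
\item[(3)] If $y=j(z)$ and $y'=j(z')$ with $z,z'$ in the standard fundamental domain $\mathcal{F}$, then $z'=gz$ for an integer matrix $g$ with entries $O(N^{O(1)})$.
\end{itemize}
\end{thm}

Here (1) is \cite[Thm.~1.1]{Paz}, (2) is a weak form of \cite[Thm.~1.4]{GR}, and (3) is \cite[Lem.~5.2]{HP12}. We use the following form of the Pila--Wilkie theorem, from \cite[Cor.~7.2]{HP16}.

\begin{thm}\label{PW}
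Let $Z\subset\R^a\times\R^b$ be definable in $\R_{\mathrm{an,exp}}$ and let $\varepsilon>0$. There is a constant $\kappa$ with the following property. Suppose more than $\kappa H^\varepsilon$ points $z\in\R^b$ admit a rational $g\in\R^a$ of multiplicative height at most $H$ with $(g,z)\in Z$. Then there is a real analytic path $(g(\cdot),z(\cdot)):(0,1)\to Z$ with $g(\cdot)$ semi-algebraic and $z(\cdot)$ non-constant.
\end{thm}

The next statement is a consequence of the differential Ax--Schanuel theorem of Pila and Tsimerman \cite{PT}.

\begin{thm}\label{AS}
Let $z_1,y_1,\ldots,z_r,y_r$ be non-constant elements of a differential field of characteristic zero with constant field $k$. Suppose each $(z_i,y_i)$ satisfies the third order differential equation of $y=j(z)$, and no two of the $y_i$ satisfy a modular relation. Then $k(z_1,y_1,\ldots,z_r,y_r)$ has transcendence degree at least $r+1$ over $k$. In particular, if the $y_i$ lie in the function field of a curve, the $z_i$ are algebraically independent over $k$.
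\end{thm}

The differential equation is unchanged by rescaling $z$, so the theorem applies to $z=\log q$ with $q$ a Tate parameter.

We need two descriptions of isogenies at a finite place $v$. If $|y|_v>1$, then $y$ is the $j$-invariant of $\C_v^*/q^\Z$ for a unique $q=q(y)$, which is analytic in $1/y$ and satisfies $|q|_v=|y|_v^{-1}$.

\begin{lem}\label{tate}
Let $G\subset E=\C_v^*/q^\Z$ be cyclic of order $N$. Let $G_a$ be its intersection with the image of the roots of unity, let $a=|G_a|$, and put $b=N/a$. Then $E/G_a$ has Tate parameter $q^a$, and $E/G$ has a Tate parameter $q'$ with $(q')^b=q^a$.
\end{lem}

\begin{proof}
The $a$th power map identifies $E/G_a$ with $\C_v^*/q^{a\Z}$. The preimage of $G/G_a$ in $\C_v^*$ is torsion-free and contains $q^{a\Z}$ with index $b$. It is therefore generated by a $b$th root of $q^a$.
\end{proof}

For good reduction we use the results of Berthelot and Ogus \cite[\S\S2--3]{BO}.

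\begin{thm}\label{crys}
Let $E$ be an elliptic curve with good reduction $\overline{E}$ over a finite extension of $\Q_p$. After extending scalars there is a functorial isomorphism $H^1_{\mathrm{dR}}(E)\simeq H^1_{\mathrm{cris}}(\overline{E})$. In a family over a disc with constant reduction these isomorphisms are horizontal, so the Hodge line in $H^1_{\mathrm{cris}}(\overline{E})$ varies analytically. A homomorphism $\overline{E}\to\overline{E}{}'$ respects the Hodge lines if and only if a $p$-power multiple of it lifts to a homomorphism $E\to E'$.
\end{thm}

The last result is used only for Theorem \ref{count}. It follows from \cite[Thm.~I]{Ma} when $\tau$ is not quadratic, and from Liouville's inequality when it is.

\begin{thm}\label{masser}
Suppose $j(\tau)$ is algebraic. If $\beta\neq\tau$ is algebraic of degree at most two and na\"ive height at most $H$, where $H\geq3$, then $\log|\tau-\beta|\geq-O_\tau((\log H)^4)$.
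\end{thm}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

Suppose an atypical point has a singular coordinate, or three mutually isogenous coordinates. Then it remains atypical after projection to some set of at most three coordinates. By \cite{An,Pa26} there are finitely many such points. Every other $s\in\mathcal{A}$ satisfies, after renumbering, the relations \eqref{two} with $\Delta(s)=\max(N,M)$.

It therefore suffices to study the set $\mathcal{B}$ of points satisfying \eqref{two} for some $N,M$ and having no singular coordinate. For such a point $N$ and $M$ are unique, and we put $\Delta=\max(N,M)$. Each modular relation holds at only finitely many points of $C$, so we may assume $N$ and $M$ are both large. We may also assume $\mathcal{B}\neq\emptyset$, in which case each of the pairs $(x_1,x_2)$, $(x_3,x_4)$ contains a non-constant function.

\begin{prop}\label{small}
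Only finitely many $s\in\mathcal{B}$ satisfy $h(s)\leq\Delta^{2/5}$.
\end{prop}

\begin{proof}
We follow \cite{HP12}. By Theorem \ref{isog}(2), such a point has $\gg\Delta^{1/15}$ conjugates over $K$. Let $C'$ be the closure of the image of $C$ under $(x_1,\ldots,x_4)$; the map $C\to C'$ has fibres of bounded size. The set
\[ \{(g,g',z)\in \mathrm{GL}_2^+(\R)^2\times\mathcal{F}^4 : j(z)\in C',\ z_2=gz_1,\ z_4=g'z_3\} \]
is definable, since $j$ is definable on $\mathcal{F}$ \cite{PS}. By Theorem \ref{isog}(3), the conjugates give $\gg\Delta^{1/15}$ values of $z$, with integer matrices of size $\Delta^{O(1)}$. For large $\Delta$, Theorem \ref{PW} gives a path along which $(g,g')$ is semi-algebraic and $z$ is non-constant.

Let $r$ be the number of non-constant functions among $x_1,\ldots,x_4$. Along the path the corresponding $z_i$ generate a field of transcendence degree at most $1+(r-2)$. So they satisfy a polynomial relation on the path, and hence on a local branch of the complex curve $j^{-1}(C')$. This contradicts Theorem \ref{AS}.
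\end{proof}

If one of $x_1,\ldots,x_4$ is constant, Theorem \ref{isog}(1) gives $h(s)\ll\log\Delta$, so $\mathcal{B}$ is finite. From now on we assume that all four are non-constant and that $h(s)>\Delta^{2/5}$.

Fix any pole $c$ of $x_1$, and let $e_i\geq0$ be the order of the pole of $x_i$ at $c$. Fix a non-constant $f\in K(X)$ whose only pole is $c$, say of order $m$. Let $S$ be the finite set consisting of the archimedean places of $K$ and, if $e_2=0$, the finite places with $|x_2(c)|_v>1$.

\begin{prop}\label{close}
For all but finitely many $s\in\mathcal{B}$, there are $v\in S$ and a $K$-embedding $\sigma:K(s)\to\C_v$ with $\log|f(\sigma s)|_v\gg h(s)$.
\end{prop}

\begin{proof}
The height $h(f(s))$ is the sum over $v$, with weights $[K_v:\Q_v]/[K:\Q]$, of the average over $\sigma$ of $\lambda=\log^+|f(\sigma s)|_v$. It is enough to show that the places outside $S$ contribute $O(1+N^{-1/4}h(s))$.

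A function regular at $c$ is integral over the local ring $K[1/f]_{(1/f)}$. Apply this to $(x_i^m/f^{e_i})^{\pm1}$ when $e_i>0$, and to $x_i$ when $e_i=0$. We obtain constants $\gamma_v\geq0$, zero for almost all $v$, such that $\lambda>2\gamma_v$ implies
\begin{equation}\label{near}
\begin{cases}
\tfrac12 e_i\lambda\leq m\log|x_i(\sigma s)|_v\leq\tfrac32e_i\lambda & \text{if } e_i>0,\\
\log|x_i(\sigma s)|_v\leq\gamma_v & \text{if } e_i=0.
\end{cases}
\end{equation}
The terms with $\lambda\leq2\gamma_v$ contribute $O(1)$.

\paragraph{$e_2=0$:} After enlarging finitely many $\gamma_v$, the conditions $v\notin S$ and $\lambda>2\gamma_v$ imply $|x_1(\sigma s)|_v>1\geq|x_2(\sigma s)|_v$. This cannot happen, because $\Phi_N$ is monic in $x_1$ with integer coefficients.

\paragraph{$e_2>0$:} Write $x_1(s)=j(E)$ and $x_2(s)=j(E/G)$ with $G$ cyclic of order $N$. For $a\mid N$ let $G_a\subset G$ be the subgroup of order $a$, and put $y_a=j(E/G_a)$. Then $h(y_a)\ll h(s)+\log N$ by Theorem \ref{isog}(1). We compute heights in a field over which all these objects are defined.

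Consider a term with $v$ finite and $\lambda>2\gamma_v$. Lemma \ref{tate} gives a factorization $N=ab$, depending on $(v,\sigma)$, with
\[ \log|\sigma y_a|_v=a\log|x_1(\sigma s)|_v=b\log|x_2(\sigma s)|_v . \]
By \eqref{near} we have $a\asymp b\asymp N^{1/2}$, and so $\lambda\ll N^{-1/2}\log^+|\sigma y_a|_v$. The total contribution of these terms is
\[ \ll N^{-1/2}\sum_{a\mid N}h(y_a)\ll N^{-1/4}h(s). \qedhere \]
\end{proof}

Now fix $v\in S$. For $R$ large, the locus $|f|_v>R$ in $X(\C_v)$ is a disc around $c$ with a coordinate $t$ satisfying $t^m=1/f$. We put $t=u^6$, and shrink the disc as needed. For a point $s\in\mathcal{B}$ in the disc we choose a corresponding value $u(s)\neq0$, and we call
\[ Y(s)=-\log|u(s)|_v \]
its \emph{depth}. By Proposition \ref{close}, all but finitely many points of $\mathcal{B}$ have a conjugate in one of these finitely many discs with
\begin{equation}\label{lower}
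Y\gg\Delta^{2/5}.
\end{equation}

\begin{prop}\label{local}
There are analytic functions $\psi_1,\ldots,\psi_r$ of $u$ such that every $s\in\mathcal{B}$ in the disc has the following properties:
\begin{itemize}
\item[(i)] $Y(s)\ll N$;
\item[(ii)] for some $k\in\Z^r$ with entries $O(\Delta^{O(1)})$, the function $\sum_i k_i\psi_i$ vanishes at $u(s)$ but not identically.
\end{itemize}
\end{prop}

\begin{proof}
We separate the two kinds of places.

\paragraph{$v$ archimedean:} Put $\ell=(\log t)/(2\pi\sqrt{-1})$, with $|\operatorname{Re}\ell|\leq1/2$, so that $\im\ell\asymp Y$. The ramification indices of $j$ divide $6$, so we may write
\begin{equation}\label{lift}
x_i=j(z_i),\qquad z_i=e_i\ell+\varphi_i(u),
\end{equation}
with $\varphi_i$ bounded and holomorphic. We have $\im z_i\gg1$ and $|z_i|\ll Y$. At $s$ we have $z_2=gz_1$ and $z_4=g'z_3$ for integer matrices of determinants $N$ and $M$. The functions
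\[ w_i=e_1z_i-e_iz_1=e_1\varphi_i-e_i\varphi_1\qquad(i=2,3,4) \]
are holomorphic in $u$, and algebraically independent by Theorem \ref{AS}.

We first prove (i). If $g$ is not upper triangular then $\im z_1\cdot\im z_2\leq N$, which suffices. Otherwise $dz_2=az_1+b$ with $a,d>0$ and $ad=N$. If $de_2\neq ae_1$, taking imaginary parts gives $Y\ll N$.

If $de_2=ae_1$, then $dw_2(u(s))\in\Z$. The number $\beta=\exp(2\pi\sqrt{-1}\,w_2(0))$ is the value of $x_1^{e_2}/x_2^{e_1}$ at $c$, so it is algebraic. We may assume $w_2(u)\neq w_2(0)$ for $u\neq0$. If $\beta^d=1$, then
\[ 1/d\leq|w_2(u(s))-w_2(0)|\ll|u(s)|. \]
If $\beta^d\neq1$, then either $d|u(s)|\geq1$, or Liouville's inequality gives $e^{-O(d)}\leq|\beta^d-1|\ll d|u(s)|$. In all cases $Y\ll d\leq N$.

For (ii), note that $N^{-1/2}g\in A_2\,\mathrm{SO}_2(\R)\,A_1^{-1}$, where $A_i\in\mathrm{SL}_2(\R)$ is upper triangular and sends $\sqrt{-1}$ to $z_i$. By (i) the entries of $g$ are $O(\Delta^{O(1)})$, and the same holds for $g'$.

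Let $Z_1,Z_3$ be variables, and put $Z_2=gZ_1$, $Z_4=g'Z_3$ and $W_i=e_1Z_i-e_iZ_1$. The rational functions $W_2,W_3,W_4$ have a common denominator of degree at most $2$ and numerators of degree at most $3$. There are $\binom{33}{3}=5456$ monomials in them of degree at most $30$. Clearing denominators turns these into polynomials of degree at most $90$ in $Z_1,Z_3$, which form a space of dimension $\binom{92}{2}=4186$. By Cramer's rule there is a non-zero integer polynomial $P$ of degree at most $30$, with coefficients $O(\Delta^{O(1)})$, such that $P(W_2,W_3,W_4)=0$.

Thus $P(w_2,w_3,w_4)$ vanishes at $u(s)$. It does not vanish identically, as the $w_i$ are algebraically independent. We take for the $\psi_i$ the monomials in $w_2,w_3,w_4$ of degree at most $30$.

\paragraph{$v$ finite:} Here $e_2=0$ and $|x_2(c)|_v>1$. Lemma \ref{tate} gives $\log|x_1(s)|_v\leq N\log|x_2(s)|_v\ll N$, which is (i). On a small punctured disc, each $x_i$ satisfies either $|x_i|_v>1$ everywhere or $|x_i|_v\leq1$ everywhere. If the disc meets $\mathcal{B}$, the same alternative holds for $x_3$ and $x_4$.

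Suppose first that $|x_3|_v,|x_4|_v>1$. Fix a branch of the $p$-adic logarithm and put $z_i=\log q(x_i)=e_i\log t+\varphi_i(u)$, with $\varphi_i$ analytic. By Lemma \ref{tate}, at $s$ we have
\begin{equation}\label{taterel}
bz_2=az_1,\qquad b'z_4=a'z_3,\qquad ab=N,\quad a'b'=M .
\end{equation}
Apply Theorem \ref{AS} in the field obtained from $\C_v((u))$ by adjoining $\log t$. It shows that the $z_i$, and hence the analytic functions $w_2,w_3,w_4$, are algebraically independent. The construction of $P$ now applies with diagonal matrices.

Suppose instead that $|x_3|_v,|x_4|_v\leq1$. The Legendre parameters of $x_3,x_4$ are analytic in $u$, so they define families of elliptic curves $E_{3,u},E_{4,u}$. After a finite extension of $K_v$ and shrinking the disc, these have constant good reductions $\overline{E}_3,\overline{E}_4$. Let $\Lambda=\operatorname{Hom}(\overline{E}_3,\overline{E}_4)$, taken over $\overline{\mathbb{F}}_p$. Choose analytic generators $\omega_3(u),\omega_4(u)$ of the Hodge lines as in Theorem \ref{crys}, and set
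\begin{equation}\label{goodrel}
\psi_\phi(u)=\det\big(\phi^*\omega_4(u),\omega_3(u)\big)\qquad(\phi\in\Lambda).
\end{equation}
This is additive in $\phi$, and we take for the $\psi_i$ its values on a basis of $\Lambda$.

The isogeny at $s$ reduces to some $\phi\in\Lambda$ of degree $M$ with $\psi_\phi(u(s))=0$. The degree is a positive definite quadratic form, so $\phi$ has coordinates $O(M^{1/2})$. If $\psi_\phi$ were identically zero, Theorem \ref{crys} would make $E_{3,u}$ and $E_{4,u}$ isogenous for uncountably many $u$. But only countably many points of $C$ satisfy a modular relation.
\end{proof}

\begin{lem}\label{gap}
Let $L:\Z^r\to\C_v$ be additive and let $H\geq2$. The numbers $\log|L(k)|_v$, for $k\in\Z^r$ with entries at most $H$ in size and $L(k)\neq0$, lie in $r$ intervals of length $O_r(\log H)$.
\end{lem}

\begin{proof}
Put $A=r!H^r$. Any $r+1$ such vectors satisfy a non-trivial relation $\sum_{i=0}^r n_ik_i=0$ with integers $|n_i|\leq A$. Each non-zero $n_i$ has $A^{-1}\leq|n_i|_v\leq A$. We therefore cannot have
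\[ |L(k_{i+1})|_v<\frac{|L(k_i)|_v}{(r+1)A^2}\qquad(0\leq i<r), \]
since the first non-zero term of $\sum n_iL(k_i)$ would then outweigh the rest. Now cover the values greedily from the top by intervals of length $\log((r+1)A^2)$.
\end{proof}

\begin{prop}\label{depths}
The depths of the points of $\mathcal{B}$ in the disc with $\Delta\leq Q$ lie in $O(1)$ intervals of length $O(\log Q)$.
\end{prop}

\begin{proof}
Choose a basis $f_1,\ldots,f_\mu$ of the $\C_v$-span of the $\psi_i$ whose orders of vanishing $\nu_1,\ldots,\nu_\mu$ at $0$ are distinct. Shrink the disc so that $|f_i(u)|_v\asymp|u|_v^{\nu_i}$. We can write $\sum k_i\psi_i=\sum L_i(k)f_i$ for fixed additive maps $L_i:\Z^r\to\C_v$.

Take $k$ as in Proposition \ref{local}. The terms $L_i(k)f_i(u(s))$ sum to zero and are not all zero. So the two largest, say with indices $i\neq l$, are non-zero and of comparable size. This gives
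\[ Y(s)=\frac{\log|L_i(k)|_v-\log|L_l(k)|_v}{\nu_i-\nu_l}+O(1). \]
Apply Lemma \ref{gap} to $L_i$ and $L_l$ with $H=Q^{O(1)}$.
\end{proof}

We can now finish the proof. We may take $Q$ large. Let $s\in\mathcal{B}$ have $(\log Q)^3\leq\Delta\leq Q$, and replace it by a conjugate satisfying \eqref{lower}. Together with Proposition \ref{local}(i) this gives
\[ (\log Q)^{6/5}\leq\Delta^{2/5}\ll Y(s)\ll\Delta . \]
By Proposition \ref{depths}, $Y(s)$ is within $O(\log Q)$ of one of $O(1)$ numbers $Y_0$ depending only on $Q$. Hence $Y(s)\asymp Y_0$, and
\[ Y_0\ll\Delta\ll Y_0^{5/2}. \]
For large $Q$ this range is contained in an interval $[T,T^3]$, which proves the first assertion. The second follows because the map $Q\mapsto(\log Q)^3$ reaches a bounded range after $O(\log^* Q)$ steps. \qed

\subsection{Proof of Theorem \ref{count}}

We keep the reductions and notation above. After renumbering we may choose $c$ to be a pole of $x_1$ separating $\{1,2\}$ from $\{3,4\}$, so that $e_3=e_4=0$. It suffices to show that, for large $Q$, the points of $\mathcal{B}$ with $(\log Q)^{15}\leq\Delta\leq Q$ form $O(1)$ orbits.

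By \eqref{lower}, each such orbit meets, for some $v\in S$, the set
\[ \mathcal{B}_v(Q)=\{s\in\mathcal{B}\text{ in the disc at }v:\ \Delta\leq Q,\ |u(s)|_v\leq\delta\},\qquad\delta=\exp(-(\log Q)^5). \]
We show that $|\mathcal{B}_v(Q)|=O(1)$.

The relation between $x_3$ and $x_4$ alone provides a lattice $\Lambda$ and an additive map $k\mapsto\psi_k$ from $\Lambda$ to analytic functions of $u$. Each $s\in\mathcal{B}_v(Q)$ is a zero of some $\psi_k\not\equiv0$, where $k=k(s)$ has coordinates $O(Q)$. Explicitly:
\begin{itemize}
\item[-] at a finite place with $|x_3|_v>1$, take $\Lambda=\Z^2$ and $\psi_{(a',b')}=a'z_3-b'z_4$, as in \eqref{taterel};
\item[-] at a finite place with $|x_3|_v\leq1$, use \eqref{goodrel};
\item[-] at an archimedean place, take $\Lambda=M_2(\Z)$ and
\[ \psi_k=z_4(k_{21}z_3+k_{22})-(k_{11}z_3+k_{12}). \]
Here $z_3,z_4$ stay in a compact subset of the upper half-plane, so $k(s)$ has entries $O(M^{1/2})$.
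\end{itemize}

\begin{lem}\label{ranktwo}
Suppose that all the $k(s)$ lie in a sublattice $\Lambda_0\subset\Lambda$ of rank at most two which does not depend on $Q$. Then $|\mathcal{B}_v(Q)|=O(1)$.
\end{lem}

\begin{proof}
If the $\psi_k$ with $k\in\Lambda_0$ are all proportional, those that are not identically zero have no zero in a fixed punctured neighbourhood of $0$. Then $\mathcal{B}_v(Q)$ is empty for large $Q$.

Otherwise $\Lambda_0$ has a basis $k_1,k_2$ such that $F=\psi_{k_1}/\psi_{k_2}$ is non-constant and regular at $0$. For $s\in\mathcal{B}_v(Q)$, the value $F(u(s))$ is a rational number of na\"ive height $O(Q)$ within $O(\delta)$ of $F(0)$. Two distinct such rationals differ by $\gg Q^{-2}$, so all these values coincide. Finally, $F$ takes each value a bounded number of times near $0$.
\end{proof}

If $v$ is finite then $|x_2(c)|_v>1$. By Definition \ref{sep}(ii) the reductions of $x_3(c)$ and $x_4(c)$ are not both supersingular. So $\Lambda$ has rank at most two, and Lemma \ref{ranktwo} applies.

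Let $v$ be archimedean, and put $\tau_i=\varphi_i(0)$ for $i=3,4$. The numbers $j(\tau_i)=x_i(c)$ are algebraic. As $k(s)$ acts by a hyperbolic isometry, we have
\begin{equation}\label{approx}
|k(s)\tau_3-\tau_4|\ll|u(s)|\leq\delta .
\end{equation}

\paragraph{$\tau_3$ quadratic:} The number $k(s)\tau_3$ is quadratic of na\"ive height $Q^{O(1)}$. By Theorem \ref{masser} and \eqref{approx} it equals $\tau_4$. So $k(s)$ lies in $\Lambda_0=\{k:\psi_k(0)=0\}$. The real linear map $M_2(\R)\to\C$ given by $k\mapsto\psi_k(0)$ is surjective, so $\Lambda_0$ has rank at most two. Lemma \ref{ranktwo} applies again.

\paragraph{$\tau_3$ not quadratic:} Let $s,s'\in\mathcal{B}_v(Q)$, and let $\gamma$ be the product of the adjugate of $k(s)$ with $k(s')$. It has entries $O(Q)$, and it moves $\tau_3$ by $O(\delta)$. Hence
\[ |\gamma_{21}\tau_3^2+(\gamma_{22}-\gamma_{11})\tau_3-\gamma_{12}|\ll Q\delta . \]
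If this integer polynomial in $\tau_3$ were not the zero polynomial, factoring it and applying Theorem \ref{masser} would bound the left side below by $\exp(-O((\log Q)^4))$. That is impossible for large $Q$, so $\gamma$ is scalar.

Thus all the $k(s)$ are proportional, and all the $u(s)$ are zeros of a single non-zero function in the span of $1,z_3,z_4,z_3z_4$. The unit sphere of this span is compact. By Hurwitz's theorem the number of zeros of such a function in a smaller disc is uniformly bounded. This completes the proof. \qed

\begin{rem}
The argument does not exclude an infinite sequence of atypical points whose complexities grow like a tower of exponentials. For a separating point $c$ and an archimedean place, \eqref{lower} and \eqref{approx} show that such a sequence would give infinitely many integer matrices $k$ with
\[ |k\tau_3-\tau_4|\leq\exp\big(-\kappa(\det k)^{2/5}\big) \]
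for some $\kappa>0$. We do not know how to rule this out for arbitrary algebraic $j(\tau_3)$ and $j(\tau_4)$, and Conjecture \ref{ZP} remains open.
\end{rem}

\end{document}
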